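\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ov}[2]{\langle #1|#2\rangle}
\newcommand{\Ge}{\Gamma_{\rm eff}}
\begin{document}

\title{Optimal Use of Potential Energy in Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum annealer can find a single hole in a flat potential energy
landscape faster when the hole is deeper. We determine how much faster, on
every homogeneous lattice and for the best possible schedule. Let $T_1$ and
$T_2^2$ be the sums of the inverse and of the inverse squared non-zero
eigenvalues of the lattice Laplacian. For $N$ sites, hopping strength up to
$\Gamma_0$, and a depth up to $\chi_0$ known with relative uncertainty
$\delta$, we prove that the shortest annealing time is
$(T_2+\delta T_1)/\min(\Gamma_0,\chi_0T_1/N)$, up to factors that depend only
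on the target success probability $P>1/2$. No condition on the spectral gap is
needed. If $\delta=0$ and $T_2$ is large compared with the inverse gap of the
Laplacian, the prefactor tends to $\arcsin\sqrt P$. Thus the gain from the
depth saturates, and it does so even for non-adiabatic protocols with an
arbitrarily deep hole. We also obtain the asymptotically exact annealing time
for a general landscape with infinite-range hopping.
\end{abstract}

\maketitle

\section{Introduction}

Quantum annealing \cite{Kadowaki,Farhi} looks for the minimum of a classical
potential energy landscape (PEL) with the help of a kinetic term that does not
commute with it. The system starts in the delocalized ground state of the
kinetic term, and the ratio of potential to kinetic energy is raised until the
potential dominates. The time required is usually estimated from the adiabatic
theorem. Such an estimate is a sufficient condition for one particular
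schedule. It does not give the duration of the best schedule, which need not
be adiabatic.

Das \cite{Das} pointed out that an annealer, unlike a classical searcher, can
profit from the depth of an isolated hole in a flat PEL. With infinite-range
hopping among $N$ sites and a depth proportional to $N$, he found that linear
schedules locate the hole in a time independent of $N$. For this particular
hopping the exchange of energy for time, and the further factor $\sqrt N$
gained with better schedules, are well understood \cite{FG,RC,DKK}.

Here we find the shortest annealing time on every homogeneous lattice, as a
function of the available depth, the available hopping strength, and the
precision with which the depth is known. We prove lower bounds for all
annealing schedules and construct schedules that attain them.

\section{Searching a hole on a homogeneous lattice}

Take $N\ge2$ sites $\ket i$, joined into a connected lattice by amplitudes
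$J_{ij}=J_{ji}\ge0$ of any range. We assume that the lattice is homogeneous
(vertex-transitive): any site can be mapped to any other by a permutation that
preserves $J$. With a hole at the unknown site $w$, the Hamiltonian is
\begin{equation}
\mathcal H(t)=\Gamma(t)L-\eta\,\chi(t)\ket w\bra w,\qquad
L=\sum_{i<j}J_{ij}(\ket i-\ket j)(\bra i-\bra j).
\label{ham}
\end{equation}
The constant $\eta$ describes an error in the calibration of the depth. It is
uniformly distributed in $[1-\delta,1+\delta]$, where $0\le\delta\le1/2$. For
$J_{ij}=1$ and $\delta=0$ this is the model of Ref.~\cite{Das}, apart from a
multiple of the identity.

The initial state is $\ket s=N^{-1/2}\sum_i\ket i$. An \emph{annealing
schedule} is any pair of piecewise continuous functions
$0<\Gamma(t)\le\Gamma_0$ and $0\le\chi(t)\le\chi_0$ on $0\le t<\tau$,
independent of $w$ and $\eta$, whose ratio $g=\chi/\Gamma$ never decreases.
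Jumps are allowed. We fix $1/2<P<1$, and let $\tau_{\min}$ be the infimum of
the durations of schedules for which $|\ov w{\psi(\tau)}|^2$, averaged over
$\eta$, is at least $P$.

In terms of the eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$ of
$L$, define
\begin{equation}
T_1=\sum_{k\ge1}\frac1{\lambda_k},\quad
T_2=\Big(\sum_{k\ge1}\frac1{\lambda_k^2}\Big)^{1/2},\quad
\gamma=\frac1{\lambda_1T_2},\quad
g_c=\frac N{T_1},\quad
\Ge=\min\Big(\Gamma_0,\frac{\chi_0}{g_c}\Big).
\end{equation}
Note that $T_2/T_1\le\gamma\le1$. Our main result is that, on every
homogeneous lattice,
\begin{equation}
c_P\,\frac{T_2+\delta T_1}{\Ge}\ \le\ \tau_{\min}\ \le\
C_P\,\frac{T_2+\delta T_1}{\Ge},
\label{main}
\end{equation}
with positive constants that depend on $P$ alone. For $\delta=0$ we also prove
\begin{equation}
\tau_{\min}=\big[\arcsin\sqrt P+o(1)\big]\frac{T_2}{\Ge}
\qquad\text{as }\gamma\to0,
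\label{sharp}
\end{equation}
uniformly in the lattice, $\Gamma_0$ and $\chi_0$. Finally, even if
$\Gamma(t)$ and $\chi(t)$ may have any size, sign and time dependence, success
with probability $P$ requires
\begin{equation}
\int_0^\tau|\Gamma(t)|\,dt\ \ge\ \theta\,T_2,\qquad
\theta=\arcsin\sqrt P-\arctan\gamma\ \ge\ \arcsin\sqrt P-\frac\pi4>0.
\label{limit}
\end{equation}

The closest earlier results are the following. For constant $\Gamma$ and
$\chi$, Eq.~(\ref{ham}) is the quantum walk search of Childs and Goldstone
\cite{CG}. Chakraborty, Novo and Roland \cite{CNR} showed, under a condition
on the spectrum, that this walk reaches a probability of order
$T_1^2/(NT_2^2)$ in a time of order $T_2/\Gamma$. That probability may vanish
as $N$ grows. For hypercubic lattices, adiabatic times were estimated from the
gap in dimensions $d\ge4$ \cite{CG,Hen}, and Hen \cite{Hen} found numerically
the exponents $2/3$ for $d=3$ and about $1$ for $d=2$. These works do not
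exclude faster time-dependent protocols. Li \cite{Li} has proved a lower bound
for all local algorithms, of order $\sqrt{T_1}$ on a broad class of
homogeneous lattices of bounded degree. His class of algorithms is much wider
than ours. For the Hamiltonian (\ref{ham}), Eq.~(\ref{limit}) raises his bound
from $\sqrt{N\ln N}$ to $N$ in $d=2$, and from $\sqrt N$ to $N^{2/3}$ in
$d=3$. Control errors are known to destroy the Grover speed-up \cite{CE}, and
Allen \emph{et al.} \cite{Allen} proved that a phase uncertainty $\delta$
costs at least of order $\delta N$ forward queries. This is the counterpart of
the term $\delta N/\chi_0$ contained in Eq.~(\ref{main}).

We begin with the spectrum. By homogeneity every function of $L$ has a
constant diagonal, so $\ket w$ has weight $m/N$ in an eigenspace of dimension
$m$. We may therefore choose a real orthonormal eigenbasis with
\begin{equation}
\ket w=\frac1{\sqrt N}\sum_{k\ge0}\ket{\lambda_k},\qquad
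\ket{\lambda_0}=\ket s .
\label{basis}
\end{equation}
Three vectors will be used repeatedly:
\begin{equation}
\ket r=\sum_{k\ge1}\frac{\ket{\lambda_k}}{\lambda_kT_2},\qquad
\ket q=\sum_{k\ge1}\frac{\ket{\lambda_k}}{(\lambda_kT_2)^2},\qquad
\ket\phi=\ket s-\ket q .
\end{equation}
They satisfy $\|r\|=1$, $\|q\|\le\gamma$, $\|\phi\|\ge1$, and
\begin{equation}
\ov w\phi=0,\quad L\ket\phi=-\frac{\ket r}{T_2},\quad
\ov wr=\frac{T_1}{\sqrt N\,T_2},\quad
L\ket r=\frac{\sqrt N\ket w-\ket s}{T_2}.
\label{ident}
\end{equation}

For $\kappa>0$ put $y_k=\kappa/(\lambda_k+\kappa)$,
$M_p=\sum_{k\ge0}y_k^p$ and $n=\sqrt{M_2}\ge1$, and let
\begin{equation}
\ket{v_\kappa}=\frac1n\sum_{k\ge0}y_k\ket{\lambda_k},\qquad
G(\kappa)=\frac{N\kappa}{M_1}.
\end{equation}
Substitution shows that $\ket{v_\kappa}$ is an eigenstate of
$L-G(\kappa)\ket w\bra w$ with energy $-\kappa$. This operator is non-negative
on the states orthogonal to $\ket w$, so it has no other negative eigenvalue.
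Hence $\ket{v_\kappa}$ is the ground state, and the gap is at least $\kappa$.
Also
\begin{equation}
\frac{T_1}{1+\kappa/\lambda_1}\ \le\ \frac N{G(\kappa)}
=\frac1\kappa+\sum_{k\ge1}\frac1{\lambda_k+\kappa}\ \le\ T_1+\frac1\kappa .
\label{Gbound}
\end{equation}
Write $D=\kappa\,d/d\kappa$ and $z_k=Dy_k=y_k(1-y_k)$. Using
$M_2^2\le M_1M_3$ we find
\begin{equation}
D\ln G=\frac{M_2}{M_1},\qquad
0\le\mu\equiv D\ln n=1-\frac{M_3}{M_2}\ \le\ 1-\frac{M_2}{M_1}=D\ln M_1\le1 .
\label{logder}
\end{equation}
As $\kappa$ runs from $0$ to $\infty$, $G$ increases from $0$ to $\infty$ and
the ground state moves from $\ket{v_0}=\ket s$ to $\ket{v_\infty}=\ket w$. Let
$\ell(\kappa,\kappa')$ be the length of this path between $\kappa$ and
$\kappa'$. Since $z_0=0$ and $z_k\le y_k\le\kappa/\lambda_k$ for $k\ge1$,
\begin{equation}
\|Dv_\kappa\|\le\sigma\equiv\frac{\|z\|}n\le\min(1,\kappa T_2),\qquad
\ell(0,\kappa)\le\kappa T_2 .
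\label{speed}
\end{equation}

Consider a part of an annealing schedule in which $\eta g$ stays between
$G(\kappa)$ and $G(\kappa')$. Let $W$ be its propagator, with the
instantaneous ground state energy subtracted from $\mathcal H$. However fast
or slow the schedule is,
\begin{equation}
\|Wv_\kappa-v_{\kappa'}\|\le\ell(\kappa,\kappa').
\label{track}
\end{equation}
Indeed, while $g$ is constant the distance from the ground state is conserved.
At a jump of $g$ it grows by at most the length of the arc skipped, and these
arcs do not overlap. A general monotone $g$ is a limit of step functions.

\subsection{Lower Bounds for a Known Depth}

The vector $\ket\phi$ vanishes at the hole, so the potential does not act on
it. We combine this with the speed limit of Mandelstam and Tamm \cite{MT}. A
weight that vanishes at the marked site is also the basis of Li's argument
\cite{Li}. His weight is built from $L^{-1}$, whereas $\ket\phi$ is built from
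$L^{-2}$.

The angle $\angle(x,x')=\arccos\big(|\ov x{x'}|/\|x\|\|x'\|\big)$ obeys the
triangle inequality. If $U(t)$ is the propagator, then
$\angle(\phi,\psi(t))=\angle(U^\dagger\phi,s)$. By Eq.~(\ref{ident}) the unit
vector $U^\dagger\phi/\|\phi\|$ moves with speed
$\|\mathcal H\phi\|/\|\phi\|\le|\Gamma|/T_2$. Therefore, for any $t_1\le\tau$,
\begin{equation}
\angle(\phi,\psi(\tau))-\angle(\phi,\psi(t_1))\le
\frac1{T_2}\int_{t_1}^\tau|\Gamma|\,dt .
\label{angle}
\end{equation}
Fix a value of $\eta$ for which the success probability is at least $P$. As
$\ov w\phi=0$, the final angle is at least $\arcsin\sqrt P$. The initial angle
is $\arctan\|q\|\le\arctan\gamma$. Taking $t_1=0$ proves Eq.~(\ref{limit}).

For an annealing schedule we can say more. Let $a>0$, and let $t_1$ be the end
of the initial interval, possibly empty, on which $\eta g\le G(a/T_2)$. By
Eqs.~(\ref{speed}) and (\ref{track}), $\psi(t_1)$ is within a distance $2a$ of
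$s$, up to a phase. Hence $\angle(s,\psi(t_1))\le4a$, and Eq.~(\ref{angle})
gives $\int_{t_1}^\tau\Gamma\,dt\ge(\theta-4a)T_2$. After $t_1$ we have
$\Gamma\le\eta\chi_0/G(a/T_2)$ as well as $\Gamma\le\Gamma_0$. By
Eq.~(\ref{Gbound}) these imply $\Gamma\le(1+\delta)(1+\gamma/a)\Ge$, so
\begin{equation}
\tau\ \ge\ \frac{\theta-4a}{(1+\delta)(1+\gamma/a)}\ \frac{T_2}{\Ge}.
\label{lowerT2}
\end{equation}
The choice $a=\theta/8$ gives the $T_2$ term of the lower bound in
Eq.~(\ref{main}), for every $\delta$. The choice $a=\sqrt\gamma$ gives the
lower bound in Eq.~(\ref{sharp}).

\subsection{Lower Bound for an Uncertain Depth}

Let $\delta>0$. As in Lloyd's treatment of disorder \cite{Lloyd}, a Lorentzian
average over the depth amounts to making the hole absorbing. Replace $\eta$ by
a complex number $\zeta$. The solution $\psi_\zeta(t)$ is an entire function
of $\zeta$, and
\begin{equation}
\frac d{dt}\|\psi_\zeta\|^2=-2\,({\rm Im}\,\zeta)\,\chi\,|\ov w{\psi_\zeta}|^2 .
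\label{absorb}
\end{equation}
Thus $F(\zeta)=1-{\rm Re}\,\ov s{\psi_\zeta(\tau)}$ is bounded and harmonic in
the upper half plane. On the real axis it equals $\|\psi_\eta(\tau)-s\|^2/2$.
From now on let $\zeta=1+i\delta$. The Poisson kernel of this point is at
least $1/(2\pi\delta)$ on $[1-\delta,1+\delta]$. With a bar for the average
over $\eta$, a successful schedule therefore has
\begin{equation}
F(\zeta)\ \ge\ \frac{\overline{\|\psi_\eta(\tau)-s\|^2}}{2\pi}\ \ge\
\frac{(\sqrt P-N^{-1/2})^2}{2\pi}\ \ge\
c_0\equiv\frac{(\sqrt P-2^{-1/2})^2}{2\pi}.
\label{Flow}
\end{equation}

We now bound $F(\zeta)$ from above. As long as $g\le g_c$ we follow the
overlap with $\ket s$. Afterwards we follow the overlap with
$\ket{s'}=\ket s-(T_2/T_1)\ket r$, which is proportional to Li's weight and
vanishes at $w$. By Eq.~(\ref{ident}),
\begin{equation}
\Big|\frac d{dt}\ov s{\psi_\zeta}\Big|
=\frac{|\zeta|\chi}{\sqrt N}|\ov w{\psi_\zeta}|,\qquad
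\Big|\frac d{dt}\ov{s'}{\psi_\zeta}\Big|
\le\frac{g_c\Gamma}{\sqrt N}|\ov w{\psi_\zeta}|+\frac\Gamma{T_1}.
\end{equation}
The coefficient $\chi$ in the first stage, and $g_c\Gamma$ in the second, both
equal $\min(\chi,g_c\Gamma)$. This is at most $g_c\Ge$, and hence at most
$\sqrt{g_c\Ge\chi}$. In either stage the rate is therefore bounded by
\[
\sqrt{2\Ge\chi/T_1}\;|\ov w{\psi_\zeta}|+\Ge/T_1 .
\]
Equation (\ref{absorb}) gives
$\int\chi|\ov w{\psi_\zeta}|^2dt\le1/(2\delta)$. Changing from $s$ to $s'$,
and back again at the end, costs at most $2T_2/T_1$. The Cauchy--Schwarz
inequality then yields
\begin{equation}
F(\zeta)\le\sqrt X+\delta X+\frac{2T_2}{T_1},\qquad
X=\frac{\Ge\tau}{\delta T_1}.
\end{equation}
If $T_2/T_1\le c_0/4$, Eq.~(\ref{Flow}) bounds $X$ below by a positive
constant depending only on $P$. Otherwise $\delta T_1\le4T_2/c_0$, and the
same conclusion follows from Eq.~(\ref{lowerT2}). This completes the lower
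bound in Eq.~(\ref{main}).

\subsection{Staircase Annealing}
\label{stair}

A general lattice may have many avoided crossings on widely different energy
scales. To show that the later ones are cheap, we first prove
\begin{equation}
\ell(\kappa,\kappa')\ \le\ 1+7\ln\frac{n(\kappa')}{n(\kappa)} .
\label{length}
\end{equation}
Since $\ov s{v_\kappa}=1/n$, this says that the ground state loses its overlap
with the initial state exponentially in the length travelled.

In the site basis, the matrix
$\kappa(L+\kappa)^{-1}=\int_0^\infty\kappa e^{-\kappa t}e^{-Lt}dt$ has
non-negative entries and unit row sums. So does its square $A$. The matrix $A$
is positive definite with constant diagonal $\rho=M_2/N$, so
$0\le A_{ij}\le\rho$. The entries of $B=A^2$ are averages of those of $A$ and
obey the same bounds. It follows that the positive part of $A_{ij}-B_{ij}$ is
at most $A_{ij}(1-B_{ij}/\rho)$. The rows of $A-B$ sum to zero, and so
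\begin{equation}
\sum_j|A_{ij}-B_{ij}|\le2\sum_jA_{ij}\Big(1-\frac{B_{ij}}\rho\Big)
=2\Big(1-\frac{M_6}{M_2}\Big)\le8\mu ,
\end{equation}
where the last step uses $1-y^4\le4(1-y)$. This row sum bounds every
eigenvalue $y_k^2(1-y_k^2)$ of $A-B$, and hence $y_kz_k\le8\mu$. Since
$\sum_ky_kz_k=\mu n^2$, we obtain $\sum_k(y_kz_k)^2\le8\mu^2n^2$. Now
$Dz_k=z_k-2y_kz_k$, which gives $D\|z\|\ge\|z\|-6\mu n$. With $\sigma\le1$
this becomes $D\sigma\ge\sigma-7\mu$. Integrating
$\sigma\le D\sigma+7D\ln n$ over $\ln\kappa$ proves Eq.~(\ref{length}).

Our schedule is a sequence of stops at increasing values of $g$. It adapts the
method of following an eigenstate by evolving for random times
\cite{Zeno,BKS}; the randomness will be removed at the end. At a stop we take
$\Gamma=\min(\Gamma_0,\chi_0/g)$. A stop of size $u=\int\Gamma dt$ then lasts
a time $u\max(1/\Gamma_0,g/\chi_0)$.

Fix $\kappa_*>0$ and $0<\epsilon<1$. Put $\ell_j=\epsilon j^{1/3}$ and
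$h_j=\ell_{j+1}-\ell_j$, so that
\begin{equation}
\frac\epsilon3(j+1)^{-2/3}\le h_j\le\epsilon(j+1)^{-2/3},\qquad
h_{j+1}\le h_j,\qquad \sum_{j\ge0}h_j^2\le4\epsilon^2 .
\end{equation}
Let $K$ be the last index with $\ell_K<\ell(\kappa_*,\infty)$. For
$0\le j\le K$ define $\kappa_j$ by $\ell(\kappa_*,\kappa_j)=\ell_j$.
Subscripts $j$ and $*$ on $G$ and $n$ denote their values at $\kappa_j$ and
$\kappa_*$. Since $\sigma\le1$, the intervals
$I_j=[G_j,G(\kappa_je^{h_j}))$ are disjoint, and each corresponds to an arc of
length at most $h_j$. By Eq.~(\ref{logder}) the width $\omega_j$ of $I_j$ on a
logarithmic scale satisfies
\begin{equation}
\frac{h_j\,n_j^2}{e\,M_1(\kappa_j)}\le\omega_j\le1 .
\label{width}
\end{equation}
For every $j$ we place stops at
\begin{equation}
g_{jm}=\frac{G_je^{m\omega_j}}{1+\delta},\qquad
m=0,1,\dots,\Big\lceil\frac1{\omega_j}\ln\frac{1+\delta}{1-\delta}\Big\rceil .
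\end{equation}
There are at most $2+3\delta/\omega_j$ of these, and each has
$g_{jm}\le6G_j$. Their sizes are independent exponential random variables of
mean $2/\kappa_j$. All the stops, for all $j$, are carried out in order of
increasing $g$. Whatever the value of $\eta$, there is for each $j$ a stop
with $\eta g_{jm}\in I_j$. We call it the $j$-th selected stop.

We first bound the duration. Equations (\ref{logder}), (\ref{width}) and
(\ref{length}) give, in turn,
\begin{equation}
\frac{G_j}{\kappa_j}=\frac N{M_1(\kappa_j)}
\le\frac{G_*}{\kappa_*}\,\frac{n_*}{n_j},\qquad
\frac{G_j}{\kappa_j\omega_j}\le\frac{eN}{h_j}\,\frac{n_*}{n_j},\qquad
\frac{n_*}{n_j}\le e^{(1-\ell_j)/7}.
\end{equation}
The series $\sum_jh_j^{-1}e^{-\ell_j/7}$ converges, and $G_j\ge G_*$. The mean
duration is therefore at most
\begin{equation}
\sum_j\Big(2+\frac{3\delta}{\omega_j}\Big)\frac{12\,G_j}{\kappa_jG_*}
\max\Big(\frac1{\Gamma_0},\frac{G_*}{\chi_0}\Big)
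\le C_\epsilon\Big(\frac1{\kappa_*}+\frac{\delta N}{G_*}\Big)
\max\Big(\frac1{\Gamma_0},\frac{G_*}{\chi_0}\Big).
\label{cost}
\end{equation}
Here and below $C_\epsilon$ denotes a constant depending only on $\epsilon$.

Next we bound the error. Fix $\eta$ and the sizes of all stops that are not
selected, and subtract the ground state energy throughout. Let
$x_0,\dots,x_K$ be the ground states at the selected stops, and put
$x_{K+1}=w$. Let $W_j$ be the propagator between selected stop $j$ and the
next one, or the end of the schedule if $j=K$. By Eq.~(\ref{track}),
$\|W_jx_j-x_{j+1}\|\le2h_j$. Averaging over the size of selected stop $j$
multiplies an eigenstate of excitation energy $\Gamma E$ by
$(1+2iE/\kappa_j)^{-1}$. This leaves $x_j$ unchanged. It reduces the norm of
the orthogonal part by at least a factor of two, because there $E\ge\kappa_j$.

Suppose the system is in $x_0$ at the first selected stop. Write the averaged
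state vector after selected stop $j$ as $a_jx_j+b_j$ with $b_j\perp x_j$, and
use $j=K+1$ for the final vector. Then $a_0=1$, $b_0=0$ and $|a_j|\le1$. We
have $|\ov{x_{j+1}}{W_jx_j}|\ge1-2h_j^2$. Since $W_jb_j\perp W_jx_j$, we also
have $|\ov{x_{j+1}}{W_jb_j}|\le2h_j\|b_j\|$. Hence
\begin{equation}
|a_{j+1}|\ge|a_j|-2h_j^2-2h_j\|b_j\|,\qquad
\|b_{j+1}\|\le\tfrac12\big(\|b_j\|+2h_j\big),
\end{equation}
the first for $j\le K$ and the second for $j<K$. Squaring and summing the
second inequality gives $\sum_{j\le K}\|b_j\|^2\le4\sum_jh_j^2$. The first
then gives $|a_{K+1}|\ge1-6\sum_jh_j^2\ge1-24\epsilon^2$. Let $U$ be the
random propagator from the first selected stop to the end, and let
${\rm dist}(x,x')=(2-2|\ov x{x'}|)^{1/2}$ be the distance up to a phase. The
mean of a modulus is at least the modulus of the mean, so for every $\eta$
\begin{equation}
\mathbb E\,{\rm dist}(Ux_0,w)\le\sqrt{48}\,\epsilon\le7\epsilon .
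\label{error}
\end{equation}

Now choose $\kappa_*=\epsilon/T_2$ and start from $\ket s$. By
Eqs.~(\ref{speed}) and (\ref{track}), the state reaches the first selected
stop within a distance $2\epsilon$ of $x_0$. The failure probability never
exceeds ${\rm dist}(\psi,w)$, so its mean is at most $9\epsilon$. As
$\kappa_*\le\lambda_1$, Eq.~(\ref{Gbound}) gives
$T_1/2\le N/G_*\le(1+1/\epsilon)T_1$. The mean duration (\ref{cost}) is thus
at most $C_\epsilon(T_2+\delta T_1)/\Ge$. By Markov's inequality there is one
choice of the sizes for which neither the duration nor the $\eta$-averaged
failure probability exceeds three times its mean. Taking $\epsilon=(1-P)/27$
proves the upper bound in Eq.~(\ref{main}).

\subsection{Resonant Annealing}

To obtain the prefactor in Eq.~(\ref{sharp}), let $\delta=0$ and
$\gamma\le1/2$. We first hold $g=g_c$, the resonance of Refs.~\cite{CG,CNR},
with $\Gamma=\Ge$. For $H_c=L-g_c\ket w\bra w$, Eq.~(\ref{ident}) gives the
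exact relations $H_c\ket\phi=-\ket r/T_2$ and $H_c\ket r=-\ket s/T_2$. With
$u=\Ge t$, the vector $\Psi=\cos(u/T_2)\,\phi+i\sin(u/T_2)\,r$ therefore obeys
\begin{equation}
i\frac{d\Psi}{du}-H_c\Psi=\frac i{T_2}\sin(u/T_2)\,q,\qquad \Psi(0)=s-q .
\end{equation}
We stop at $u=\alpha T_2$, where $\arcsin\sqrt P<\alpha<\pi/2$. By unitarity
the true state $\psi$ differs from $\Psi$ by at most the initial error plus
the integrated norm of the right-hand side, which is at most $2\gamma$ in all.
Since $\ov r\phi$ is real, $|\ov r\psi|\ge\sin\alpha-2\gamma$.

We continue with the staircase that starts at
$\kappa_*=1/(\sqrt\gamma\,T_2)=\sqrt\gamma\,\lambda_1$. At this point
$\lambda_k+\kappa_*\le(1+\sqrt\gamma)\lambda_k$ for $k\ge1$, and
$n_*^2\le1+1/\gamma$. Consequently
\begin{equation}
\ov r{v_{\kappa_*}}\ge\frac1{(1+\sqrt\gamma)\sqrt{1+\gamma}},\qquad
\frac N{G_*}-T_1\le\frac1{\kappa_*}
\Big[1-\frac1{\gamma(1+\sqrt\gamma)}\Big]<0 .
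\end{equation}
The second inequality shows that $G_*>g_c$, so the combined schedule is
monotone. Equation (\ref{Gbound}) gives $G_*\le2g_c$. For $\delta=0$ we have
$x_0=v_{\kappa_*}$. By Eqs.~(\ref{cost}) and (\ref{error}) and Markov's
inequality, some staircase has ${\rm dist}(Uv_{\kappa_*},w)\le21\epsilon$ and
lasts at most $C_\epsilon\sqrt\gamma\,T_2/\Ge$. Altogether, as $\gamma\to0$,
\begin{equation}
|\ov w{U\psi}|\ge\sin\alpha-21\epsilon-o(1),\qquad
\tau\le(\alpha+C_\epsilon\sqrt\gamma)\frac{T_2}{\Ge}.
\end{equation}
Choose $\epsilon$ so that $\sin\alpha-21\epsilon>\sqrt P$. Letting first
$\gamma\to0$ and then $\alpha\to\arcsin\sqrt P$ completes the proof of
Eq.~(\ref{sharp}).

\section{The Transition and the Role of the Depth}

For small $\gamma$ the meaning of these results is simple. At $g=g_c$ the
delocalized state $\ket s$ tunnels into the state $\ket r$ at the rate
$\Gamma/T_2$. The later contraction of $\ket r$ onto the hole takes a
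negligible time. A deeper hole helps because it allows the transition to take
place at a larger $\Gamma$. For every $\gamma$, Eq.~(\ref{main}) shows that
the time falls as $1/\chi_0$ until $\chi_0=N\Gamma_0/T_1$, and then saturates.

The two times in Eq.~(\ref{main}) have classical counterparts. A random walker
with jump rates $\Gamma_0J_{ij}$ and a random starting site reaches the hole
in the mean time $T_1/\Gamma_0$ \cite{AF}. An uncertainty of order one in the
depth thus removes the advantage of annealing over this walker, on every
homogeneous lattice and at any depth. On the other hand, $T_2/\Gamma_0$ is of
the order of the time needed for the paths of two independent lazy walkers to
intersect \cite{PSSS}.

For the periodic hypercubic lattice with nearest-neighbor hopping, the
eigenvalues are $2\sum_{i=1}^d(1-\cos k_i)$, of order $|\mathbf k|^2$. Summing
over the Brillouin zone at fixed $d$ gives the following orders of magnitude.
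\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$d$ & $T_1$ & $T_2$ & $\tau_{\min}$ for $\delta=0$\\
\hline
$1$ & $N^2$ & $N^2$ & $N^2/\Gamma_0+N/\chi_0$\\
$2$ & $N\ln N$ & $N$ & $N/\Gamma_0+N/(\chi_0\ln N)$\\
$3$ & $N$ & $N^{2/3}$ & $N^{2/3}(1/\Gamma_0+1/\chi_0)$\\
$4$ & $N$ & $\sqrt{N\ln N}$ & $\sqrt{N\ln N}\,(1/\Gamma_0+1/\chi_0)$\\
$\ge5$ & $N$ & $\sqrt N$ & $\sqrt N\,(1/\Gamma_0+1/\chi_0)$\\
\hline
\end{tabular}
\end{center}
Hence the exponents seen numerically in Ref.~\cite{Hen} are attained, and no
control of the depth improves them. For $d\ge4$ we have $\gamma\to0$, so
Eq.~(\ref{sharp}) applies. In $d=4$, where $T_2^2\simeq N\ln N/(32\pi^2)$, the
time-independent walk reaches only a probability of order $1/\ln N$
\cite{CG}. Annealing reaches any fixed $P<1$ in a time of the same order.

For the infinite-range hopping of Ref.~\cite{Das}, every non-zero eigenvalue
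equals $N$, and $\tau_{\min}$ is of order
$(N^{-1/2}+\delta)\max(1/\Gamma_0,N/\chi_0)$. The time of order $1/\Gamma_0$
found there is thus optimal precisely when $\delta$ is of order one.

We can also say what an $N$-independent time requires. Let $J_{ij}\in\{0,1\}$,
with $\nu$ neighbors per site, and keep $\Gamma_0$ fixed. From
$\sum_k\lambda_k=N\nu$ and the Cauchy--Schwarz inequality,
$T_1\ge N/(4\nu)$ and $T_2\ge T_1/\sqrt N$. By Eq.~(\ref{main}), both $\nu$
and $\chi_0$ must be at least of order $\sqrt N+\delta N$. This order is also
sufficient. Take an $N_1\times N_2$ array, $N_1\le N_2$, with hopping between
any two sites of a row or a column. Its non-zero eigenvalues are $N_1$, $N_2$
and $N_1+N_2$, with multiplicities $N_1-1$, $N_2-1$ and $(N_1-1)(N_2-1)$. So
$T_2<1$ and $T_1$ is of order $N_1$, and it suffices to take $N_2$ and
$\chi_0$ of order $\sqrt N+\delta N$. For a known depth, neither hopping
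between all sites nor a depth linear in $N$ is needed.

Our method also applies if we keep the infinite-range hopping and replace the
flat PEL by a general one with a unique minimum. Let $\ket{\lambda_k}$ now
denote classical configurations, with energies
$0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}\le1$, and let $L$ be this
potential. By Eq.~(\ref{basis}), $\ket w$ is then the uniform superposition
and $\ket s$ is the minimum. We anneal from $\ket w$ to $\ket s$ with
$\mathcal H=fL-(1-f)\ket w\bra w$, where $f(t)$ rises monotonically from $0$
to $1$. The shortest time is
\begin{equation}
\tau_{\min}=\big[\arcsin\sqrt P+o(1)\big]\,T_2\Big(1+\frac N{T_1}\Big)
\qquad\text{as }\gamma\to0 .
\label{dual}
\end{equation}
To see this, note that $\mathcal H$ is real and symmetric. The amplitude from
$w$ to $s$ therefore equals the amplitude from $s$ to $w$ under the reversed
schedule. This is our earlier problem with $\delta=0$ and $\Gamma=1/(1+g)$,
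and $1/(1+g_c)$ takes the place of $\Ge$. Once Eq.~(\ref{basis}) is given, the
lattice entered only through Eq.~(\ref{length}), which served to bound the
length and duration of the staircase. Here we bound them directly. From
$y_k\ge\kappa/(1+\kappa)$ we get $G\le1+\kappa$ and $\sigma\le1/(1+\kappa)$.
Hence $\kappa_j\ge\kappa_*e^{\ell_j}$ and
$K\le\epsilon^{-3}\ln^3(1+1/\kappa_*)$. Since
$\kappa_*=\sqrt\gamma\,\lambda_1\le1$, the mean duration is
\[
\sum_{j=0}^K\frac{2(1+G_j)}{\kappa_j}\le\sum_{j=0}^K\frac4{\kappa_j}+2(K+1)
\le\frac{C_\epsilon}{\kappa_*}=C_\epsilon\sqrt\gamma\,T_2 .
\]
This is again negligible, which proves Eq.~(\ref{dual}). Braida \emph{et al.}
\cite{Braida} studied this problem under the condition that $\gamma$ is small.
For Ising landscapes they matched the general $\sqrt N$ lower bound up to
powers of $\ln N$. Equation (\ref{dual}) gives the optimum for each landscape
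with a unique minimum, including its prefactor. Our schedule, like theirs,
needs the value of $T_1$, which they show is hard to compute in general.

In summary, we have determined the shortest time in which annealing finds a
hole on any homogeneous lattice. It is fixed by two sums over the spectrum of
the kinetic energy, and the depth accelerates the search only up to
$\chi_0=N\Gamma_0/T_1$. For a known depth above this value, Eq.~(\ref{limit})
shows that our schedules are optimal among all protocols of the form
(\ref{ham}) that start from $\ket s$: up to a constant factor in general, and
asymptotically exactly as $\gamma\to0$. For shallower or uncertain holes our
lower bounds use the monotonicity of $\chi/\Gamma$, and we leave open how much
an oscillating ratio can gain there.

\end{document}
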